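# Rigorous spectra of two-dimensional electronic and muonic atoms and molecular ions governed by the Chern-Simons potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar atoms and three-body ions bound by the Chern-Simons potential are treated analytically. Two-sided bounds are proved for the atomic levels. They fix the ground-state energies of six electronic and muonic atoms and correct the published values by about 0.06 Ry. For ions with arbitrary masses, the number of bound states is shown to grow as the logarithm of the inverse photon mass, with an exact coefficient and a bounded remainder. The levels form geometric ladders, which become infinite for a massless photon. No adiabatic approximation is made.

*Keywords:* muonic atom, muonic molecule, planar physics, Chern-Simons potential, Efimov spectrum.

## 1. Introduction

Replacing an electron by a muon changes the scale of an atom without changing its charges. Muonic atoms are therefore sensitive probes of the force law, and their molecular ions are the basis of muon-catalyzed fusion.

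In planar physics the force law itself can be different. Maxwell-Chern-Simons electrodynamics gives the photon a gauge-invariant mass $m_\gamma$ [1]. The logarithmic potential of a point charge is then replaced by the Bessel function $K_0$.

Caruso, Helayël-Neto, Oguri and Silveira [2] applied the Numerov method to the atoms $pe$, $de$, $te$, $p\mu$, $d\mu$ and $t\mu$ in this potential, for three photon masses. Four molecular ions were later studied in an adiabatic approximation [3]. On the mathematical side, Ref. [4] treats the self-adjointness of the two-body operator and bounds its number of bound states.

More is known for a massless photon. The two-body levels have been computed to high precision, and the three-body ground state variationally [5]. Ganchev *et al.* [6] solved the three-body problem numerically for general masses, treating large separations by adiabatic perturbation theory. At such separations a charge polarizes the atom and feels an inverse-square attraction. From this attraction Nishida [7] derived infinite ladders of "Efimovian" states in the Born-Oppenheimer approximation, leaving open their survival at equal masses. The mechanism is thus due to Refs. [6, 7]. We know of no proof of the ladders, and of no corresponding result for a massive photon.

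In this work we first enclose the atomic energies and radii between proved bounds. We then turn to the full three-body equation, with arbitrary masses. We count its levels uniformly in the photon mass and the binding energy, Eq. (23), and prove the geometric law that they obey, Eq. (28). The results are compared with those of the papers above.

## 2. Chern-Simons potential and its massless limit

We keep the model and units of Ref. [2], which retains only the electrostatic interaction. Two unit charges at a distance $r$, in Bohr radii, have energy $\pm\pi^{-1}K_0(\lambda r/\alpha)$ Ry. Here $\lambda=m_\gamma/m_e$ and $\alpha^{-1}=137.0356$. For a pair with reduced mass $\mu=\zeta m_e$, put

$$r=\sqrt{\pi/\zeta}\;x,\qquad \kappa=\sqrt{\pi/\zeta}\;\lambda/\alpha,\qquad L=\ln(2/\kappa)-\gamma, \tag{1}$$

where $\gamma$ is Euler's constant. Define also

$$p(z)=1-zK_1(z)=\int_0^z yK_0(y)\,dy,\qquad D(z)=K_0(z)+\ln\frac z2+\gamma=\int_0^z\frac{p(y)}{y}\,dy. \tag{2}$$

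Since $K_0$ is positive and decreasing, $p$ is an increasing, concave function of $z^2$. Moreover $0<p<1$ and $0<D'<1$. For small $z$, $D(z)\simeq(z^2/4)[1-\gamma-\ln(z/2)]$.

It is convenient to use the shifted potential

$$w(x)=L-K_0(\kappa x)=\ln x-D(\kappa x), \tag{3}$$

which equals $\ln x$ at $\kappa=0$. For all $x,X>0$,

$$0<w'\le \frac1x,\qquad \ln\min(x,X)-D(\kappa X)\le w(x)\le\ln x,\qquad \nabla^2w=-\kappa^2K_0(\kappa x). \tag{4}$$

Its derivatives of order $k\ge1$ are $O(x^{-k})$ uniformly in $\kappa$, because $z^kK_0^{(k)}(z)$ is bounded.

## 3. 2D Schrödinger equations

The atom is described by

$$h_\kappa=-\nabla_x^2+w(x). \tag{5}$$

Let $\mathcal E_{n\ell}(\kappa)$ be its eigenvalue with $n$ radial nodes and angular momentum $\ell$. The energy in rydbergs is $\eta_{n\ell}=(\mathcal E_{n\ell}-L)/\pi$. We write $\epsilon_{n\ell}=\mathcal E_{n\ell}(0)$ and $\mathcal E=\mathcal E_{00}(\kappa)$. The positive normalized ground state is $\phi=\phi_\kappa$.

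The ion consists of two equal unit charges with masses $m_1\ge m_2$ and an opposite charge with mass $m_3$. Let $\mathbf x$ go from particle 1 to particle 3, and $\mathbf R$ from their center of mass to particle 2. Set

$$\mu=\frac{m_1m_3}{m_1+m_3},\qquad M=\frac{m_2(m_1+m_3)}{m_1+m_2+m_3},\qquad \nu=\frac\mu M,\qquad a=1-b=\frac{m_1}{m_1+m_3}.$$

With lengths scaled as in Eq. (1), the Hamiltonian is

$$\boxed{H_\kappa=h_\kappa-\mathcal E-\nu\nabla_R^2+I,\qquad I=w(|\mathbf R-a\mathbf x|)-w(|\mathbf R+b\mathbf x|)} \tag{6}$$

Its energies are measured from the dissociation threshold, in units of $\pi^{-1}$ Ry. We denote its quadratic form by $Q$.

Let $r_<=\min(r_{13},r_{23})$. Since $r_{12}\le2\max(r_{13},r_{23})$, Eq. (4) bounds the total potential:

$$W=w(r_{13})+w(r_{23})-w(r_{12})\ge w(r_<)-\ln2. \tag{7}$$

For any Schrödinger operator $S=-\nabla^2+V$ and real weight $\theta$, integration by parts gives

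$$\|\nabla(\theta\psi)\|^2+\int V\theta^2|\psi|^2=\|\psi\nabla\theta\|^2+\mathrm{Re}\,\langle\theta^2\psi,S\psi\rangle . \tag{8}$$

Unbounded weights are understood to be truncated first, with the truncation removed at the end.

Besides the min-max principle and Sturm's oscillation theorem, we use two standard bounds [8]. Write $V_-=\max(-V,0)$.

- *Bargmann.* On an interval with endpoint $c$, the Dirichlet operator $-d^2/dt^2+V$ has at most $\int|t-c|V_-\,dt$ negative eigenvalues.
- *Cwikel-Lieb-Rozenblum.* In $\mathbb R^4$, the operator $-\nabla^2+V$ has at most $C\int V_-^2$ negative eigenvalues.

## 4. Atomic solutions

### 4.1 The massless ground state

For an upper bound on $\epsilon_{00}$, take $\phi_T\propto\exp[-\tfrac12(x/x_0)^{2/q}]$ with $q=7/5$ and $x_0^2=2/[q^2\Gamma(q)]$. Its energy is

$$\frac12+\ln x_0+\frac q2\,\frac{\Gamma'(q)}{\Gamma(q)}<0.5270,$$

by the tabulated values $\Gamma(1.4)=0.887264$ and $\Gamma'(1.4)/\Gamma(1.4)=-0.061385$.

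For a lower bound, put $x=e^{E+t}$ with $A=e^{2E}=2.86$. On real radial functions the form of $h_0-E$ is proportional to

$$\int_{-\infty}^{\infty}\left(\psi'^2+Ate^{2t}\psi^2\right)dt. \tag{9}$$

On $t\le0$, the solution of $F''=Ate^{2t}F$ with $F(-\infty)=1$ obeys

$$F=1-A\mathcal KF,\qquad (\mathcal KF)(t)=\int_{-\infty}^t(t-y)|y|e^{2y}F(y)\,dy .$$

Since $\mathcal K1\le1/4$, we have $0<F\le1$. Iteration gives

$$F=1+\frac{Ae^{2t}}4(t-1)+\frac{A^2e^{4t}}{64}\Big(t^2-2t+\frac78\Big)+\frac{A^3e^{6t}}{2304}\Big(t^3-3t^2+\frac{65t}{24}-\frac{53}{72}\Big)+A^4\mathcal K^4F .$$

The last term is positive and increasing, so $F(0)>0.38935$ and $-F'(0)<0.54064$. Expanding $\int(\psi'-\psi F'/F)^2\ge0$ then shows that $t\le0$ contributes at least $-1.389\,\psi(0)^2$ to (9).

On $t\ge0$, take

$$Y=1.389+1.93\,t+1.251\,t^2+0.494\,t^3+0.121\,t^4 .$$

The coefficients of $t^0,\dots,t^8$ in $Y^2-Y'$ are at most

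$$0,\quad 2.86,\quad 5.72,\quad 5.72,\quad 3.81,\quad 1.71,\quad 0.55,\quad 0.12,\quad 0.02 .$$

None exceeds the corresponding Taylor coefficient of $Ate^{2t}$. Expanding $\int(\psi'+Y\psi)^2\ge0$ shows that $t\ge0$ contributes at least $1.389\,\psi(0)^2$.

Hence (9) is non-negative, $\epsilon_{00}\ge\frac12\ln2.86$, and

$$0.5254<\epsilon_{00}<0.5270. \tag{10}$$

### 4.2 Energy levels

Fix $(n,\ell)$, put $X=\exp(\epsilon_{n\ell}+\frac12)$, and suppose $0<\kappa X\le\frac12$. Then $\epsilon_{n\ell}$ lies below the continuum threshold $L$. Since $w<\ln x$, the level exists and $\mathcal E_{n\ell}<\epsilon_{n\ell}$.

Eq. (8) with $\theta=x$ gives $\langle x^2(w-\epsilon_{n\ell})\rangle\le1$ in this state. From Eq. (4) and $y^2\ln y\ge-1/(2e)$,

$$x^2(w-\epsilon_{n\ell})\ge\left[\tfrac12-D(\kappa X)\right]x^2-\frac{X^2}{2e}.$$

As $D(\frac12)<0.116$ and $X^2>e^2$, it follows that $\langle x^2\rangle\le X^2$.

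The same bound holds for the lower levels with this $\ell$. On the span of the first $n+1$ eigenfunctions, the mean of $h_0-h_\kappa=D(\kappa x)$ is therefore at most $\kappa X\sqrt{n+1}$. By min-max, $\mathcal E_{n\ell}\to\epsilon_{n\ell}$ as $\kappa\to0$.

The Feynman-Hellmann formula and Jensen's inequality give

$$\kappa\,\frac{d\mathcal E_{n\ell}}{d\kappa}=-\langle p(\kappa x)\rangle\ge-p(\kappa X).$$

Integrating from $\kappa=0$, we obtain, for every level with $\kappa X\le\frac12$,

$$\boxed{\epsilon_{n\ell}+\ln\frac\kappa2+\gamma-D(\kappa X)\;\le\;\pi\eta_{n\ell}\;<\;\epsilon_{n\ell}+\ln\frac\kappa2+\gamma} \tag{11}$$

Table 1 follows by substituting Eq. (10), with $X<2.793$.

**Table 1.** Ground-state energies in Ry. The error is below $0.0004$, except for the starred entries, where it is below $0.003$. The values of Ref. [2] are in brackets.

| Atom | $\zeta$ | $\lambda=2\times10^{-6}$ | $\lambda=2\times10^{-5}$ | $\lambda=2\times10^{-4}$ |
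|---|---|---|---|---|
| $pe$ | 0.99946 | −2.2979 [−2.2417] | −1.5650 [−1.5083] | −0.834* [−0.775] |
| $de$ | 0.99973 | −2.2980 [−2.2417] | −1.5651 [−1.5083] | −0.834* [−0.775] |
| $te$ | 0.99982 | −2.2980 [−2.2417] | −1.5651 [−1.5083] | −0.834* [−0.775] |
| $p\mu$ | 185.84083 | −3.1296 [−3.0667] | −2.3967 [−2.3333] | −1.6637 [−1.6] |
| $d\mu$ | 195.74163 | −3.1379 [−3.0750] | −2.4049 [−2.3417] | −1.6720 [−1.6083] |
| $t\mu$ | 199.27259 | −3.1407 [−3.0833] | −2.4078 [−2.35] | −1.6748 [−1.6167] |

### 4.3 Polarizability and mean radius

Let $\kappa\le0.005$. As in the envelope method [9], we compare $w$ with a Coulomb potential through $\ln\min(x,ec)\ge\ln c+1-c/x$. The second level of the planar operator $-\nabla^2-c/x$ is $-c^2/9$. With $c=3/\sqrt2$, the second level of $h_\kappa$ thus exceeds $\ln c+\frac12-D(0.029)>1.251$. The gap above $\mathcal E$ is therefore larger than $g=0.724$.

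Let $G$ be the inverse of $h_\kappa-\mathcal E$ on $\phi^\perp$, with $G\phi=0$. Define

$$\mathbf u=G\,\mathbf x\phi,\qquad \chi_\kappa=\langle x_1\phi,u_1\rangle,\qquad\chi=\chi_0 .$$

Thus $2\chi_\kappa$ is the polarizability of the atom.

Eq. (8) with $\theta=x_1$ gives the sum rule $\langle x_1\phi,(h_\kappa-\mathcal E)x_1\phi\rangle=1$. The gap and the Schwarz inequality then give $\langle x^2\rangle\le2/g$ and $\langle x_1^2\rangle^2\le\chi_\kappa\le g^{-2}$. At $\kappa=0$, scaling gives $\langle-\nabla^2\rangle=\frac12$. Since $\phi$ is not Gaussian, the uncertainty principle yields $\langle x_1^2\rangle>1$. Hence

$$1<\chi<1.91. \tag{12}$$

For the radius, let $\cos\beta=\langle\phi_T,\phi\rangle$. Eqs. (10) and (11) give $\sin^2\beta\le(0.5270-\mathcal E)/g<0.0019/g$. Let $\bar x$ and $\bar x_T$ be the mean radii in the two states. Then

$$(\bar x-\bar x_T)\cos\beta=\langle(x-\bar x_T)\phi_T,\phi\rangle-\langle\phi_T,(x-\bar x)\phi\rangle .$$

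So $|\bar x-\bar x_T|$ is at most $\tan\beta$ times the sum of the two standard deviations. The trial state has $\bar x_T=x_0\Gamma(2.1)/\Gamma(1.4)\simeq1.2649$ and standard deviation below $0.758$. That of $\phi$ is below $\sqrt{2/g}$. Therefore

$$1.14\sqrt{\pi/\zeta}<\langle r\rangle<1.39\sqrt{\pi/\zeta}\qquad(\kappa\le0.005). \tag{13}$$

The dependence on $\zeta$ can be bounded for *every* photon mass, by arguments of the kind used for quarkonium [10]. First, $\pi\,d\eta_{00}/d\ln\kappa=1-\langle p\rangle$ lies between 0 and 1.

Next, let $\tilde\phi$ and $\tilde w$ correspond to $\tilde\kappa>\kappa$. The Wronskian $x(\tilde\phi'\phi-\tilde\phi\phi')$ vanishes at $0$ and at $\infty$. Its derivative is $x\phi\tilde\phi\,(\tilde w-w+\text{const})$, and $\tilde w-w$ is strictly decreasing. The Wronskian is thus positive, so $\tilde\phi/\phi$ increases with $x$, and $\bar x$ increases with $\kappa$.

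Since $\kappa\propto\zeta^{-1/2}$, for all $\lambda>0$ and $\zeta'>\zeta$ we have

$$\boxed{0<\eta_{00}(\zeta)-\eta_{00}(\zeta')<\frac1{2\pi}\ln\frac{\zeta'}\zeta,\qquad\frac{\langle r\rangle_{\zeta'}}{\langle r\rangle_\zeta}<\sqrt{\frac\zeta{\zeta'}}} \tag{14}$$

Both upper bounds are approached as $\lambda\to0$, by Eq. (11) and the convergence of $\phi_\kappa$ shown next.

## 5. Molecular solutions

From now on the three masses are fixed and $0\le\kappa\le\kappa_0$, where $\kappa_0$ is small and depends on the masses. All constants $C$ and $O(\cdot)$ terms are uniform in $\kappa$. A subscript $x$ on a norm or scalar product means integration over $\mathbf x$ alone.

### 5.1 The effective potential

We need two more facts about the atom. Since $w-\mathcal E\ge1$ for $x\ge10$, Eq. (8) with $\theta=x^k$ shows, by induction on $k$, that $x^k\phi$ and $x^k\mathbf u$ have uniformly bounded Sobolev $H^1$ norms.

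Also $0\le h_0-h_\kappa\le\kappa x$, so $\|(h_\kappa-\mathcal E)\phi_0\|\le C\kappa$. The gap gives $\|\phi_\kappa-\phi_0\|\le C\kappa$, and the Schwarz inequality gives $\|x(\phi_\kappa-\phi_0)\|\le C\kappa^{1/2}$. Hence $\|(h_\kappa-\mathcal E)(\mathbf u_\kappa-\mathbf u_0)\|\le C\kappa^{1/2}$. Both functions are odd, so the gap applies again, and

$$\chi_\kappa=\chi+O(\kappa^{1/2}). \tag{15}$$

Let $\Omega$ be the region $R>R_0$, $x<2\sqrt R$, with $R_0$ large and independent of $\kappa$. Let $\Omega'$ be the analogous region for the atom formed by particles 2 and 3. They are disjoint, because $r_{13}<r_{23}$ in $\Omega$ and $r_{23}<r_{13}$ in $\Omega'$.

Write $x_\parallel=\mathbf x\cdot\mathbf R/R$. In $\Omega$, Taylor's formula gives

$$I=-w'(R)\,x_\parallel+\frac{a-b}2(\mathbf x\cdot\nabla)^2w(R)+O\!\left(\frac{x^3}{R^3}\right),\qquad|I|\le\frac{Cx}R. \tag{16}$$

Second-order perturbation theory suggests the effective potential

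$$U(R)=-\chi_\kappa\,w'(R)^2-\frac{a-b}4\,\langle x^2\rangle\,\kappa^2K_0(\kappa R). \tag{17}$$

By Eqs. (2) and (15),

$$R^2U=-\chi+O(R^{-1/2}+\kappa R)\quad(\kappa R\le1),\qquad R^2|U|\le\frac{C}{1+\kappa R}\quad(\text{all }R). \tag{18}$$

We now prove that $U$ controls the exact problem from both sides.

*Upper bound on the energy.* Let $\vartheta$ be smooth, equal to 1 on $[0,1]$, and decreasing to 0 at 2. Define

$$\Phi=c(R)\,\vartheta(x/\sqrt R)\,[\phi+w'(R)\,u_\parallel],$$

where $c=1+O(R^{-2})$ makes $\|\Phi\|_x=1$. By the moment bounds, the errors caused by the cut-off are smaller than any power of $1/R$. Since $(h_\kappa-\mathcal E)u_\parallel=x_\parallel\phi$, the first term of Eq. (16) cancels in $(h_\kappa-\mathcal E+I)\Phi$. Thus

$$\|(h_\kappa-\mathcal E+I)\Phi\|_x+\|\nabla_R\Phi\|_x+\|\nabla_R^2\Phi\|_x=O(R^{-2}). \tag{19}$$

Up to $O(R^{-3})$, the mean of $h_\kappa-\mathcal E+I$ in $\Phi$ is $\frac{a-b}4\langle x^2\rangle\nabla^2w-w'^2\langle x_\parallel\phi,u_\parallel\rangle_x=U$. Also $\langle\Phi,\nabla_R\Phi\rangle_x=0$. For $f(\mathbf R)$ supported in $R\ge R_0$ we therefore have

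$$Q[f\Phi]=\int\left\{\nu|\nabla f|^2+\left[U+O(R^{-3})\right]|f|^2\right\}d^2R. \tag{20}$$

*Lower bound on the energy.* We localize and project on the atomic ground state, as in the geometric method for many-body spectra [11]. Let

$$v=\frac\pi2\,\vartheta(x/\sqrt R)\,[1-\vartheta(R/R_0)],$$

and let $v'$ be its analogue in $\Omega'$. Put $j_1=\sin v$, $j_2=\sin v'$ and $j_0=\cos(v+v')$. Then $\sum j_i^2=1$, and the IMS localization formula reads

$$Q[\psi]=\sum_{i=0}^2\langle j_i\psi,(H_\kappa-\Lambda)j_i\psi\rangle,\qquad\Lambda=\sum_i\left(|\nabla_xj_i|^2+\nu|\nabla_Rj_i|^2\right). \tag{21}$$

In $\Omega$ we have $\Lambda\le C/R$, with $C$ independent of $R_0$, and $\Lambda=0$ where $x<\sqrt R$ and $R>2R_0$. The same holds in $\Omega'$, so we may assume $\Lambda\le1$.

For $i=0$, Eqs. (7) and (10) give $W-\mathcal E-\Lambda\ge0$ when $r_<\ge10$. On the support of $j_0$ all distances are at most $C(1+r_<^2)$. The potential there is thus bounded below by $-C(1+|\ln r_<|)$ on a fixed bounded set, and by zero elsewhere. By the Cwikel-Lieb-Rozenblum bound, this term is non-negative on a subspace of bounded codimension.

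For $i=1$, write $j_1\psi=f(\mathbf R)\phi+\xi$ with $\langle\phi,\xi\rangle_x=0$. Let $J=I-\Lambda$ in $\Omega$ and $J=0$ outside. Then $|J|\le CR^{-1/2}\le g/2$, and Eq. (16) gives

$$\|J\phi+w'x_\parallel\phi\|_x=O(R^{-2}),\qquad\langle\phi,J\phi\rangle_x=\frac{a-b}4\langle x^2\rangle\nabla^2w+O(R^{-3}).$$

At fixed $\mathbf R$, we absorb $\langle\xi,J\xi\rangle_x$ using the gap and complete the square in $\xi$:

$$\langle j_1\psi,(h_\kappa-\mathcal E+J)j_1\psi\rangle_x\ge\left[\langle\phi,J\phi\rangle_x-(1+CR^{-1/2})\langle J\phi,GJ\phi\rangle_x\right]|f|^2 .$$

Since $\|\nabla_R(j_1\psi)\|_x\ge|\nabla f|$, it follows that

$$\langle j_1\psi,(H_\kappa-\Lambda)j_1\psi\rangle\ge\int\left\{\nu|\nabla f|^2+\left[U-CR^{-5/2}\right]|f|^2\right\}d^2R. \tag{22}$$

For $i=2$ there are two cases. If $m_2<m_1$, the atom (23) has reduced mass $\mu'<\mu$. By scaling and Eq. (11), its ground energy exceeds $\mathcal E$ by at least $\frac14\ln(\mu/\mu')$ for small $\kappa_0$. The remaining potential is $O(R_0^{-1/2})$, so this term is non-negative. If $m_1=m_2$, we fix the symmetry under exchange of particles 1 and 2, and the term equals that with $i=1$.

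### 5.2 The number of levels

Let $N_\ell(\kappa,B)$ count the states of $H_\kappa$ below $-B\le0$ with total angular momentum $\ell\in\mathbb Z$. When $m_1=m_2$, the count refers to either exchange symmetry. Define

$$s_\ell=\sqrt{\max\left(\chi\,\frac M\mu-\ell^2,\;0\right)} .$$

Put $f=e^{i\ell\varphi}F(t)$ with $t=\ln R$. By Eqs. (20)–(22) and min-max, $N_\ell$ lies, up to a bounded amount, between the numbers of negative eigenvalues of two Dirichlet operators on $t>\ln R_0$:

$$-\frac{d^2}{dt^2}+V(t),\qquad V=\ell^2+\frac{R^2}{\nu}\left(U+B\pm CR^{-5/2}\right).$$

Let $\tau=-\frac12\ln(\kappa^2+B)$. An extra Dirichlet condition changes a count by at most one, so we may cut the half-line at $\tau$.

For $t>\tau$ we have $V\ge-Ce^{-(t-\tau)/2}$. If $\kappa^2\ge B$, this follows from Eq. (18). If $B\ge\kappa^2$, it follows from $BR^2\ge\frac12e^{2(t-\tau)}$. By Bargmann's bound this interval contributes $O(1)$.

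For $t<\tau$, Eq. (18) gives

$$V=\ell^2-\chi/\nu+O(e^{-t/2}+e^{t-\tau}).$$

If $s_\ell=0$, cut this interval in half and apply Bargmann's bound from each outer endpoint. The result is again $O(1)$.

If $s=s_\ell>0$, define the phase of the zero-energy solution by $\tan\Theta=sF/F'$. It satisfies

$$\Theta'=s-s^{-1}(V+s^2)\sin^2\Theta .$$

The integral of $|V+s^2|$ is bounded. The solution therefore has $s\tau/\pi+O(1)$ zeros, and Sturm's theorem converts this into a number of eigenvalues.

We have proved, for all masses and uniformly for $0<\kappa^2+B\le\kappa_0^2$,

$$\boxed{N_\ell(\kappa,B)=\frac{s_\ell}{2\pi}\,\ln\frac1{\kappa^2+B}+O(1)} \tag{23}$$

For large $|\ell|$ we have $V\ge0$, and the $j_0$ term was bounded for all $\ell$ together. Eq. (23) can thus be summed, and the total number of bound states is

$$N=\frac1\pi\Big(\sum_{\ell\in\mathbb Z}s_\ell\Big)\ln\frac{m_e}{m_\gamma}+O(1)\qquad(m_\gamma\to0). \tag{24}$$

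When $m_1=m_2$, this holds for each exchange symmetry.

### 5.3 Dependence on the photon mass

Let $\psi$ be any normalized eigenfunction with energy $-B<0$. Eqs. (7) and (8), with $\theta=r_<^k$, show inductively that $\|r_<^k\psi\|_{H^1}\le C_k$, independently of the state.

The component $\xi$ of Section 5.1 satisfies

$$(h_\kappa-\mathcal E-\nu\nabla_R^2+B)\,\xi=P^\perp\big([H_\kappa,j_1]\psi-Ij_1\psi\big),$$

where $P^\perp$ projects on $\phi^\perp$. Multiplied by $R$, the right side has bounded norm. Indeed $R|I|\le Cr_<$, and $R\le C(1+r_<^2)$ on the support of the commutator. Eq. (8) with $\theta=R$ now gives $g\|R\xi\|^2\le\nu+C\|R\xi\|$. Hence

$$\|R\,\xi\|\le C. \tag{25}$$

The same argument applies in $\Omega'$.

Next we bound the mean of

$$\kappa\,\partial_\kappa H_\kappa=p(\kappa r_{12})-p(\kappa r_{13})-p(\kappa r_{23})+\langle\phi,p(\kappa x)\phi\rangle_x .$$

Put $\omega=\kappa^2\ln(1/\kappa)$. By Eq. (2), $p(\kappa r)\le C\omega(1+r^2)$. For $r\ge1$ its gradient is $O(\omega r)$ and its second derivatives are $O(\omega)$.

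On the support of $j_0$ the operator is thus $O(\omega(1+r_<^4))$. In $\Omega$ it equals $\mathbf x\cdot\nabla_Rp(\kappa R)+O(\omega(1+x^2))$. Since $\langle\phi,\mathbf x\phi\rangle_x=0$, the mean of this dipole term in $j_1\psi$ is at most

$$C\omega\,\|R\xi\|\,\big(\|xj_1\psi\|+\|xf\phi\|\big)\le C\omega .$$

Treating $\Omega'$ likewise, we get $|\langle\psi,\kappa\partial_\kappa H_\kappa\psi\rangle|\le C\omega$.

Let $B_1(\kappa)\ge B_2(\kappa)\ge\dots$ be the binding energies in a fixed symmetry sector, with $B_n=0$ if the level is absent. For $\kappa>0$ they are locally Lipschitz, and the Feynman-Hellmann formula gives $|\kappa B_n'|\le C\omega$ almost everywhere.

They are also continuous at $\kappa=0$. This follows from min-max, the moment bounds, and $|H_\kappa-H_0|\le C\kappa(1+r_<)$, which holds because $0<D'<1$. Integration yields, uniformly in $n$,

$$|B_n(\kappa)-B_n(0)|\le C\kappa^2\ln(1/\kappa). \tag{26}$$

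### 5.4 The geometric law

Take $\kappa=0$ and a sector with $s=s_\ell>0$. By Eq. (23), $B_ne^{2\pi n/s}$ stays between two positive constants. To show that it converges, we build a trial space for level $n+1$ by inserting half an oscillation into the first $n$ eigenfunctions.

For large $n$, set

$$B=B_n,\qquad\delta=B^{1/6},\qquad\sigma=\frac\pi{\sqrt{s^2-\delta}},\qquad R_1^2=e^{2t_1}=\frac{\nu\,\delta\,e^{-2\sigma}}B .$$

Let $\psi$ lie in the span of the first $n$ eigenfunctions. Then $Q[\psi]\le-B\|\psi\|^2$ and $\|\psi\|_{H^1}\le C\|\psi\|$. For $R>R_1$, now put

$$f=\langle\Phi,\psi\rangle_x=e^{i\ell\varphi}F(t),\qquad\psi^\perp=\psi-f\Phi .$$

Apply Eq. (25), the moment bounds and $\|\Phi-\phi\|_x\le C/R$ to each eigenfunction. They show that the norm of $\psi^\perp$ on $\Omega\cap\{R>R_1\}$ is at most $C\sqrt n\,\|\psi\|/R_1$.

For an arbitrary complex number $c$, define $\tilde f=e^{i\ell\varphi}\tilde F$ by

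$$\tilde F(t)=\begin{cases}F(t_1)\cos\dfrac{\pi(t-t_1)}\sigma+c\,\sin\dfrac{\pi(t-t_1)}\sigma,&t_1\le t\le t_1+\sigma,\\[2mm]-F(t-\sigma),&t\ge t_1+\sigma.\end{cases}$$

Let $d=\tilde f-f$, extended by zero to $R<R_1$, and let $\tilde\psi=\psi+d\,\Phi$. Denote by $Z$ the integral of $|\tilde f|^2$ over the inserted annulus. Since $\|\tilde f\|^2=Z+e^{2\sigma}\|f\|^2$,

$$\|\tilde\psi\|^2\le e^{2\sigma}\left(\|\psi\|^2+Z\right),\qquad\|d\|_{H^1}^2\le C\left(\|\psi\|^2+Z\right).$$

By Eq. (20), $Q[\tilde\psi]-Q[\psi]$ consists of three terms.

The first is the change in

$$\int_{R>R_1}\Big(\nu|\nabla f|^2-\frac\chi{R^2}|f|^2\Big)d^2R=2\pi\nu\int_{t_1}^\infty\left(|F'|^2-s^2|F|^2\right)dt$$

when $f$ is replaced by $\tilde f$. The translated part contributes no change. On the inserted half period, $\int|\tilde F'|^2=(s^2-\delta)\int|\tilde F|^2$. The change is therefore at most $-\nu\delta Z/(R_1e^\sigma)^2=-BZ$.

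The second comes from the remainder in Eq. (20) and is at most $CR_1^{-3}(\|\psi\|^2+Z)$.

The third is $2\,\mathrm{Re}\,\langle H_0(d\,\Phi),\psi^\perp\rangle$. The part containing $\nabla^2d$ drops out, because $\langle\Phi,\psi^\perp\rangle_x=0$. By Eq. (19), the rest is at most $C\sqrt n\,R_1^{-3}(\|\psi\|^2+Z)$.

Now $R_1^{-3}\le CB^{5/4}$ and $n\le C\ln(1/B)$, so $\sqrt n\,R_1^{-3}\le CB\delta$. Altogether,

$$Q[\tilde\psi]\le-B(1-C\delta)\left(\|\psi\|^2+Z\right).$$

If $m_1=m_2$, we make the mirror modification in $\Omega'$, and the same estimates hold with $2Z$ in place of $Z$.

The right side is negative unless $\psi=0$ and $c=0$. The functions $\tilde\psi$ thus form a space of dimension $n+1$. Since $\sigma=\pi/s+O(\delta)$, min-max gives

$$B_{n+1}\ge e^{-2\pi/s}B_n\left(1-CB_n^{1/6}\right). \tag{27}$$

The sequence $\ln B_n+2\pi n/s$ is bounded, and by Eq. (27) its downward steps are summable. Hence it converges. Combining this with Eq. (26), we find, for all masses and every $\ell$ with $\ell^2<\chi M/\mu$,

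$$\boxed{B_n(\kappa)=B^*\,e^{-2\pi n/s_\ell}\,\big[1+o(1)\big]+O\!\left(\kappa^2\ln\frac1\kappa\right)} \tag{28}$$

Here $B^*>0$ depends on the masses and the symmetry sector. The term $o(1)$ tends to zero as $n\to\infty$ and does not depend on $\kappa$. The last term is uniform in $n$.

## 6. Discussion

All eighteen Chern-Simons ground-state energies of Ref. [2] lie above the intervals of Table 1, by about 0.06 Ry. The radii also change. For $\lambda=2\times10^{-5}$, Eq. (13) gives $2.02<\langle r\rangle<2.47$ for $pe$ and $0.148<\langle r\rangle<0.181$ for $p\mu$. The published values are $2.58$ and $0.189$. A likely cause is the numerical treatment of the singular centrifugal term at $\ell=0$, since the same calculation gave $-2.1$ Ry for the planar Coulomb atom, whose exact energy is $-4\zeta$ Ry.

The numerical levels of Ref. [5], shifted by $\frac12\ln2$ to our units, are $\epsilon_{00}=0.526509$, $\epsilon_{01}=1.386186$ and $\epsilon_{02}=1.844372$. The first agrees with Eq. (10). Eq. (11) carries such values over to a massive photon with a proved error. For $pe$ at $\lambda=2\times10^{-6}$ it gives $\eta_{01}=-2.0242$ Ry and $\eta_{02}=-1.8784$ Ry, against $-2.017$ and $-1.95$ in Ref. [2].

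For the ions, the positive energies reported in Ref. [3] lie above the dissociation threshold, which is negative. They cannot be ground-state energies of the three-body Hamiltonian. Eq. (24) shows instead that every ion has arbitrarily many levels below threshold once the photon is light enough.

When $m_1,m_2\gg m_3$, the exponent $s_\ell$ reduces to Nishida's [7], whose numerical polarizability corresponds to $\chi\simeq1.23$. Eq. (28) proves that his ladders survive at all masses, with the exact reduced masses $M$ and $\mu$ in the exponent. By Eq. (23), the condition $\ell^2<\chi M/\mu$ is also necessary for an infinite ladder. Table 2 gives some examples.

**Table 2.** Ladders of some planar ions. The last three columns use the value of $\chi$ from Ref. [7], which enters none of the proofs.

| Ion | $M/\mu$ | Largest $\lvert\ell\rvert$ | $s_0$ | Ratio $e^{2\pi/s_0}$ |
|---|---|---|---|---|
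| $\mathrm H^-$ | 1.000 | 1 | 1.11 | 290 |
| equal masses | 4/3 | 1 | 1.28 | 135 |
| $pp\mu$ | 5.203 | 2 | 2.53 | 12.0 |
| $dd\mu$ | 9.633 | 3 | 3.44 | 6.2 |
| $dt\mu$ | 11.21 | 3 | 3.71 | 5.4 |
| $ppe$ | 918.8 | 33 | 33.6 | 1.21 |

One consequence needs no numerical input. If $m_1=m_2$, then $M/\mu=1+m_1^2/[m_3(2m_1+m_3)]>1$, and $\chi>1$ by Eq. (12). Ladders with $\ell=0,\pm1$ therefore exist in both exchange symmetries. In particular, the logarithmic trion has infinitely many spatially antisymmetric $S$ states, although the variational calculation of Ref. [5] found none.

The molecular results are asymptotic. We have not computed $\kappa_0$, $B^*$ or the remainder constants, so Eq. (24) does not give the exact number of levels at a specified photon mass. Eq. (28) does not resolve levels with $B\lesssim\kappa^2\ln(1/\kappa)$. By Eq. (23) there are only $O(\ln\ln(1/\kappa))$ of these, a vanishing fraction of the total.

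## 7. Conclusion

The numerical ground-state energies of planar Chern-Simons atoms have been replaced by proved enclosures, which extend to excited levels and to arbitrary reduced mass. The weak effect of the muon observed in Ref. [2] now has a sharp form. For every photon mass, passing from $pe$ to $p\mu$ lowers the energy by less than $0.832$ Ry and shrinks the atom by a factor greater than $13.6$. These limits are approached as the photon mass vanishes.

For three-body ions, one atomic constant and one mass ratio determine which angular momenta carry a ladder, the ratio of successive levels, and the rate at which levels appear as $m_\gamma\to0$. The photon mass ends each ladder near a binding energy of order $\kappa^2$. The ratio of shallow molecular levels would therefore test the logarithmic range of the interaction, and the end of the ladder would indicate the scale of the topological mass.
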